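\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{Lifshitz-like black holes in arbitrary $F(R)$ gravity: rigidity and thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known Lifshitz black holes of pure $F(R)$ gravity are built by assuming a constant Ricci scalar $R_0$ with $F(R_0)=F_R(R_0)=0$. We prove that these conditions are necessary, for arbitrary $F$, in every dimension $d\geq 3$ and for every dynamical exponent other than $0$ and $1$. No symmetry or fall-off rate is assumed: it is enough that the metric be $C^1$-close to the Lifshitz metric on one bounded region. For the same dynamical exponents, hyperscaling violating asymptotics are impossible unless the asymptotic metric is scalar flat. All these Lifshitz black holes therefore have zero Wald entropy, and in three dimensions we show that the first law cannot assign them a different nonconstant entropy. Finally, we determine which anisotropic power-law asymptotics allow static planar black holes with nonzero entropy. These black holes obey a Smarr relation that does not depend on $F$, and their heat capacity is negative whenever their entropy is positive.
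\end{abstract}

\maketitle

\section{Introduction}

Replacing the Einstein Lagrangian by a function $F(R)$ of the Ricci scalar \cite{Buchdahl} gives one of the simplest and most studied modifications of general relativity \cite{DeFelice}. It adds one scalar field, $F_R=dF/dR$, whose value on a horizon fixes the black hole entropy \cite{Wald,IW}. It is natural to ask which new asymptotic geometries this field can support without matter.

Of particular interest are geometries with the anisotropic scaling
\begin{equation}
t\rightarrow \lambda^{\zeta}t,\qquad \vec{x}\rightarrow\lambda\vec{x},
\end{equation}
where $\zeta$ is the dynamical exponent. Lifshitz spacetimes \cite{Kachru} and their hyperscaling violating extensions \cite{Charmousis,Huijse} realize this scaling and serve as gravitational duals of non-relativistic critical systems.

Cai, Liu and Sun \cite{Cai} found a Lifshitz black hole in $R^2$-corrected gravity, and Ay\'on-Beato, Garbarz, Giribet and Hassa\"{\i}ne \cite{AGGH} extended it to a two-parameter family in any dimension. They also observed that a Lifshitz solution \emph{of constant Ricci scalar} $R_0$ requires
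\begin{equation}
F(R_0)=F_R(R_0)=0. \label{special}
\end{equation}
In this special class of theories every metric with $R=R_0$ is a solution \cite{Calza,Casado}, and the linearized theory degenerates \cite{Glavan}. Hendi, Ramezani-Arani and Rahimi \cite{HRR} studied three dimensional Lifshitz-like black holes in this class. Rotating versions were obtained in \cite{JRH}, and higher dimensional static and stationary families in \cite{Sentorun}. All these constructions impose a symmetric ansatz, constant curvature and Eq.~(\ref{special}). Reference \cite{Sentorun} explicitly leaves open the possibility of solutions with nonconstant curvature.

The thermodynamics of these solutions is disputed. Their Wald entropy and conserved charges vanish \cite{Cai,DS,Sentorun}. References \cite{HRR,JRH} instead read a mass from the metric and integrate the first law to define an entropy. In this way they find thermally stable black holes and, with rotation, phase transitions.

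Here we remove the ansatz, the constancy of $R$ and the restriction on $F$. Our main result, Theorem 1, shows that the degenerate constant-curvature metrics are the only asymptotically Lifshitz solutions of any pure $F(R)$ theory with $\zeta\neq0,1$. It also excludes hyperscaling violation away from one curve of exponents. Theorem 2 identifies the part of that curve which carries static planar black holes with nonzero entropy. Theorems 3 and 4 give the thermodynamics of the two kinds of black hole.

The paper is organized as follows. Section II states and proves the main theorem. Section III gives the exact solutions. Section IV treats the first law, the Smarr relation and thermal stability, and Sec.~V contains our conclusions. One analytic estimate is proved in the appendix.

\section{Lifshitz-like solutions of arbitrary $F(R)$ gravity}

\subsection{Field equation and asymptotic behavior}

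Let $(\mathcal{M},g)$ be a connected smooth spacetime of dimension $d=n+2\geq3$, with action
\begin{equation}
I=\frac{1}{16\pi}\int_{\mathcal M}d^dx\sqrt{-g}\,F(R).
\end{equation}
We assume only that $F$ is $C^1$ and does not vanish identically on any open interval, and that $\psi=F_R(R)$ is a $C^2$ function on $\mathcal M$. The field equation is
\begin{equation}
\nabla_\mu\nabla_\nu\psi-\psi R_{\mu\nu}=\left(\square\psi-\tfrac12F\right)g_{\mu\nu}. \label{FE}
\end{equation}
Its trace-free part does not contain $F$:
\begin{equation}
(P_g\psi)_{\mu\nu}\equiv\nabla_\mu\nabla_\nu\psi-\psi R_{\mu\nu}-\frac1d\left(\square\psi-\psi R\right)g_{\mu\nu}=0. \label{P}
\end{equation}
We regard this as a linear equation for $\psi$ on a given metric, as is done for static potentials in Riemannian geometry \cite{FM,Corvino,BCS}. Note that $P_{cg}=P_g$ for every constant $c>0$.

The model geometries, with hyperscaling violation exponent $\theta$, are
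\begin{equation}
\hat g=\ell^2u^{2\sigma}\left(-u^{2\zeta}dt^2+\frac{du^2}{u^2}+u^2d\vec x^{\,2}\right),\qquad \sigma=-\frac{\theta}{n}, \label{model}
\end{equation}
where $u>0$ and $\vec x\in\mathbb{R}^n$. Their Ricci scalar is $\hat R=-K\ell^{-2}u^{-2\sigma}$, where
\begin{equation}
K=H^2+h_0^2+nh_1^2-2\sigma H,\qquad h_0=\sigma+\zeta,\quad h_1=\sigma+1,\quad H=h_0+nh_1. \label{K}
\end{equation}
For the Lifshitz metric, $\theta=0$, one has $K=(\zeta+n)^2+\zeta^2+n>0$.

Let $U$ be a closed coordinate box in the model. We say that $g$ \emph{approaches} $\hat g$ if there are local diffeomorphisms $\varphi_j:U\to\mathcal M$ and constants $c_j>0$, with $c_j=1$ when $\theta=0$, such that
\begin{equation}
c_j\,\varphi_j^*g\longrightarrow\hat g\quad\text{in }C^1(U).
\end{equation}
This is weaker than the usual asymptotic conditions. Suppose that the components of $g-\hat g$ in the natural orthonormal frame of $\hat g$, and their first frame derivatives, tend to zero at any rate as $u\to\infty$ or as $u\to0$. Then the dilations $(t,u,\vec x)\mapsto(\lambda^{-\zeta}t,\lambda u,\lambda^{-1}\vec x)$ provide the maps $\varphi_j$. Spherical and hyperbolic sections at $u\to\infty$ are included, because the dilated boxes cover ever smaller patches of them. Convergence of the curvature is not required.

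\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\zeta\neq0,1$ and $K\neq0$.}

\emph{(a) For every box $U$ there is an $\varepsilon>0$, depending only on $\hat g$ and $U$ and not on $F$, with the following property. If $g$ solves Eq.~(\ref{FE}) and $\|c\,\varphi^*g-\hat g\|_{C^1(U)}<\varepsilon$ for one local diffeomorphism $\varphi$ and one constant $c>0$, then $R$ equals a constant $R_0$ on all of $\mathcal M$, and $F(R_0)=F_R(R_0)=0$.}

\emph{(b) If $\theta\neq0$, no solution of any pure $F(R)$ theory approaches $\hat g$.}

\emph{(c) If $\theta=0$, solutions approaching $\hat g$ exist if and only if Eq.~(\ref{special}) holds at $R_0=-K/\ell^2$. They are then exactly the metrics that approach $\hat g$ and have $R=R_0$ everywhere.}
\medskip

In particular, a theory with $F_R>0$ has no vacuum solution that comes $\varepsilon$-close to such a model on $U$, whether at infinity, in a throat or in an intermediate region. The solutions called hyperscaling violating in \cite{Sentorun} are rewritings of metrics with $g_{rr}\sim r^{-2}$ and constant curvature, so they do not conflict with (b).

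\subsection{Proof of the theorem}

We show that Eq.~(\ref{P}) has no nonzero solution on the model, that this property survives $C^1$ perturbations, and that the vanishing of $\psi$ then spreads over the whole spacetime. The last step is the Lorentzian form of a standard argument for static potentials \cite{Corvino}.

\medskip
\noindent\textbf{Lemma 1.} \emph{On a connected spacetime, a $C^2$ solution of $P_g\psi=0$ that vanishes on a nonempty open set vanishes everywhere.}

\smallskip
\noindent\emph{Proof.} Along a null geodesic with affine parameter $\tau$ and tangent $v$, Eq.~(\ref{P}) becomes
\begin{equation}
\frac{d^2\psi}{d\tau^2}=R_{\mu\nu}v^\mu v^\nu\,\psi. \label{null}
\end{equation}
Let $Z$ be the interior of the zero set of $\psi$. By Eq.~(\ref{null}), $\psi$ vanishes along every null geodesic that meets $Z$. If a point is joined to $Z$ by a null geodesic, so are all nearby points, by continuous dependence on initial data. That point therefore lies in $Z$.

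It remains to join any two points by a broken null geodesic. Choose a basis of $d$ null vectors at a point and follow them in turn for parameters $\tau_1,\dots,\tau_d$, transporting the basis parallelly. The endpoint map has invertible differential at $\tau_1=\dots=\tau_d=0$. Hence the classes of points that can be joined are open, and connectedness leaves only one class. $\blacksquare$

\medskip
Write $\|\cdot\|_m$ for the coordinate Sobolev norm of $H^m(U_0)$, where $H^{-m}$ is the dual of $H^m_0$ for $m>0$. The next lemma is proved in the appendix.

\medskip
\noindent\textbf{Lemma 2.} \emph{Every point of the model has arbitrarily small convex open neighborhoods $U_0$ on which, for some constant $C$,
\begin{eqnarray}
\|\psi\|_1&\leq&C\left(\|P_{\hat g}\psi\|_{-1}+\|\psi\|_0\right), \label{est1}\\
\|(P_g-P_{\hat g})\psi\|_{-1}&\leq&C\,\|g-\hat g\|_{C^1}\|\psi\|_1, \label{est2}
\end{eqnarray}
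for all $\psi\in H^1(U_0)$ and all smooth $g$ in a $C^1$ neighborhood of $\hat g$.}

\medskip
\noindent\textbf{Lemma 3.} \emph{If $\zeta\neq0,1$ and $K\neq0$, the only distributional solution of $P_{\hat g}\psi=0$ on a convex open set is $\psi=0$.}

\smallskip
\noindent\emph{Proof.} The principal symbol of $P_{\hat g}$ is the trace-free part of $\xi_\mu\xi_\nu$. It is nonzero for $\xi\neq0$, because a tensor of rank one is not a multiple of the metric. Thus $P_{\hat g}$ is overdetermined elliptic, in spite of the Lorentzian signature, and all solutions are smooth.

Let $V$ be the space of complex solutions. By Lemma 1, restriction to a smaller, relatively compact neighborhood $U_0$ is injective on $V$. By Eq.~(\ref{est1}) and Rellich's theorem, the kernel of $P_{\hat g}$ in $H^1(U_0)$ has a compact unit ball. Hence $V$ is finite dimensional.

The Killing fields $\partial_t,\partial_i$ and the homothety $Y=u\partial_u-\zeta t\partial_t-x^i\partial_i$ map $V$ to itself, and
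\begin{equation}
[\partial_t,Y]=-\zeta\,\partial_t,\qquad[\partial_i,Y]=-\partial_i .
\end{equation}
If $[X,Y]=bX$ with $b\neq0$, then $[X^j,Y]=jbX^j$. All powers of $X$ are then traceless, so $X$ is nilpotent on $V$. As $\zeta\neq0$, the translations are commuting nilpotent operators. If $V\neq0$, they have a nonzero common kernel. This kernel is invariant under $Y$ and so contains an eigenvector of $Y$. Therefore $V$ contains a function $\psi=u^{e}$ with $e\in\mathbb{C}$.

For this function, the tensor $\ell^2u^{2\sigma}\psi^{-1}(\nabla^\mu\nabla_\nu\psi-\psi R^\mu{}_\nu)$ is diagonal, with entries
\begin{equation}
tt:\ h_0(e+H-\sigma),\qquad ii:\ h_1(e+H-\sigma),\qquad uu:\ e(e-\sigma)+h_0^2+nh_1^2-\sigma H .
\end{equation}
Equation (\ref{P}) requires these entries to be equal. Since $h_0-h_1=\zeta-1\neq0$, we get $e=\sigma-H$. The first two entries then vanish, while the third equals $K\neq0$. This contradiction shows that $V=0$. $\blacksquare$

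\medskip
\noindent\emph{Proof of Theorem 1.} Choose $U_0\subset U$ as in Lemma 2. We claim that
\begin{equation}
\|\psi\|_1\leq C'\|P_{\hat g}\psi\|_{-1} \label{est3}
\end{equation}
for some $C'$. Otherwise there are $\psi_j$ with $\|\psi_j\|_1=1$ and $\|P_{\hat g}\psi_j\|_{-1}\to0$. A subsequence converges in $L^2$ by Rellich's theorem, and hence in $H^1$ by Eq.~(\ref{est1}). Its limit is a nonzero solution of $P_{\hat g}\psi=0$, contrary to Lemma 3.

Take $\varepsilon<1/(CC')$, small enough for Eq.~(\ref{est2}) to apply. Let $g$ be as in (a), and put $g'=c\,\varphi^*g$. The function $\psi'=F_R(R)\circ\varphi$ satisfies $P_{g'}\psi'=0$, so
\begin{equation}
\|\psi'\|_1\leq C'\|(P_{\hat g}-P_{g'})\psi'\|_{-1}\leq CC'\varepsilon\|\psi'\|_1 .
\end{equation}
Thus $F_R(R)=0$ on the open set $\varphi(U_0)$, and by Lemma 1 on all of $\mathcal M$. Equation (\ref{FE}) now gives $F(R)=0$ everywhere. The range of $R$ is an interval on which $F$ vanishes, so it is a single point $R_0$. This proves (a).

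Suppose next that a solution approaches $\hat g$. By (a), the metrics $c_j\varphi_j^*g$ have constant Ricci scalars $R_0/c_j$. The Ricci scalar is a sum of smooth functions of $(g,\partial g)$ and of first derivatives of such functions. Convergence in $C^1$ therefore implies $R_0/c_j\to\hat R$ in the sense of distributions, and $\hat R$ must be constant. Since $K\neq0$, this forces $\theta=0$ and $R_0=-K/\ell^2$. Conversely, if Eq.~(\ref{special}) holds, every metric with $R=R_0$ solves Eq.~(\ref{FE}), including the Lifshitz metric itself. This proves (b) and (c). $\blacksquare$

\medskip
The condition $\zeta\neq0$ was used only to remove the time dependence of $\psi$. If the pulled-back metrics are independent of $t$, so is $\psi$. The same proof, restricted to such functions, then covers $\zeta=0$. The condition $\zeta\neq1$ is needed because of the BTZ black hole \cite{BTZ} of Einstein gravity. The next section shows that $K\neq0$ is needed too.

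\section{Exact black hole solutions}

\subsection{Lifshitz black holes in three dimensions}

By Theorem 1, finding all Lifshitz solutions amounts to solving $R=R_0$. For a stationary circularly symmetric metric in areal gauge,
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{B}+r^2(d\phi+\omega\,dt)^2,
\end{equation}
this equation reads
\begin{equation}
R_0=-\left(\frac{N'}{N}+\frac1r\right)B'-\left(\frac{2N''}{N}+\frac{2N'}{rN}-\frac{r^2\omega'^2}{2N^2}\right)B .
\end{equation}
It is linear and of first order in $B$. Wherever $(rN)'\neq0$, the general solution is thus a quadrature with two free functions, $N(r)$ and $\omega(r)$.

The ansatz of \cite{HRR,JRH} is $N^2=(r/r_0)^zB$, which corresponds to $\zeta=1+z/2$. The equation becomes
\begin{equation}
B''+\frac{3z+4}{2r}B'+\frac{z^2}{2r^2}B=W-R_0,\qquad W=\frac{r^2}{2}\left(\frac{r_0}{r}\right)^z\omega'^2\geq0 .
\end{equation}
For $z>0$ and arbitrary $\omega$, variation of constants gives
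\begin{equation}
B=-\Lambda r^2-\frac{m}{r^{\gamma_-}}+\frac{\tilde q}{r^{\gamma_+}}+\frac{1}{\gamma_+-\gamma_-}\int_{r_*}^r\left[\left(\frac xr\right)^{\gamma_-}-\left(\frac xr\right)^{\gamma_+}\right]x\,W(x)\,dx, \label{B}
\end{equation}
where $r_*$ is any base point and
\begin{equation}
\Lambda=\frac{2R_0}{z^2+6z+12},\qquad\gamma_\pm=\frac14\left(3z+2\pm\sqrt{z^2+12z+4}\right).
\end{equation}
The choice $\omega=0$ gives the solution of \cite{AGGH,HRR}; our $\gamma_-,\gamma_+,\tilde q$ are the $\gamma,\delta,q^2$ of \cite{HRR}. A power law for $\omega$ gives the solutions of \cite{JRH}. In Sec.~IV we use compactly supported $\omega$.

\subsection{Black holes with nonvanishing $F_R$}

We now return to arbitrary $d$ and $F$ and consider static planar black holes,
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{B}+r^2d\vec x^{\,2},\qquad N^2=e^{2\alpha}B . \label{static}
\end{equation}
The coordinates $\vec x$ span a torus of volume $\Sigma$. The functions $\alpha,B,\psi$ are smooth at the horizon $r_+$, which is a simple zero of $B$, and $B>0$ for $r>r_+$. The temperature and Wald entropy are
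\begin{equation}
T=\frac{e^\alpha B'}{4\pi}\Big|_{r_+},\qquad S=\frac{\Sigma}{4}\,r_+^n\,\psi(r_+). \label{TS}
\end{equation}
We say that the black hole has \emph{exponents} $(w,k)$ if, as $r\to\infty$, the functions $\ln(N^2/r^{2w})$ and $\ln(Br^{2k})$ tend to constants and their first two derivatives with respect to $\ln r$ tend to zero. The asymptotics are anisotropic when $w\neq1$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $w\neq1$. Some pure $F(R)$ theory has a black hole of the form (\ref{static}) with $S\neq0$ and exponents $(w,k)$ if and only if
\begin{equation}
w>1,\qquad k=a+n+w-1,\qquad\text{where}\quad a=-\frac{n(n+2w-1)}{2(n+w)} . \label{arc}
\end{equation}}

\noindent\emph{Proof.} Let $E^\mu{}_\nu=\nabla^\mu\nabla_\nu\psi-\psi R^\mu{}_\nu$. This tensor is diagonal, with
\begin{equation}
E^t{}_t=\nabla^\mu(\psi\nabla_\mu\ln N),\qquad E^i{}_i=\nabla^\mu(\psi\nabla_\mu\ln r)\quad\text{(no sum)} .
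\end{equation}
Equation (\ref{P}) is equivalent to $E^t{}_t=E^i{}_i$ together with Eq.~(\ref{null}) for radial null geodesics. Put $\bar w=rN'/N$ and $y=r\psi'/\psi$. The two equations are
\begin{eqnarray}
\mathcal{Q}\equiv\psi\,e^\alpha r^{n-1}B\,(\bar w-1)&=&\text{const}=\frac{8\pi TS}{\Sigma}, \label{Q}\\
ry'&=&y-y^2+r\alpha'(y+n). \label{y}
\end{eqnarray}
The constant $\mathcal Q$ has been evaluated at the horizon. It is the familiar radial charge of planar black holes \cite{BT,Bertoldi}.

If $S\neq0$, neither $\psi$ nor $\bar w-1$ vanishes outside the horizon. Since $\bar w\to+\infty$ at the horizon, $\bar w>1$ everywhere, and hence $w>1$. Solving Eq.~(\ref{Q}) for $\psi$ shows that $y$ tends to the limit
\begin{equation}
a=k+1-n-w . \label{a1}
\end{equation}
The right side of Eq.~(\ref{y}) then has a limit, which must be zero because $y$ converges. As $r\alpha'\to w+k$, this gives
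\begin{equation}
a(a-1)=(w+k)(a+n). \label{a2}
\end{equation}
Equations (\ref{a1}) and (\ref{a2}) are equivalent to the formulas for $k$ and $a$ in Eq.~(\ref{arc}).

For the converse, take $w>1$ and
\begin{equation}
ds^2=-r^{2w}f\,dt^2+\frac{r^{2k}dr^2}{f}+r^2d\vec x^{\,2},\qquad f=1-\left(\frac{r_+}{r}\right)^{2(w-1)}, \label{exact}
\end{equation}
with $\psi\propto r^a$. Here $\bar w-1=(w-1)/f$, so the left side of Eq.~(\ref{Q}) is constant by Eq.~(\ref{a1}). Equation (\ref{y}) holds by Eq.~(\ref{a2}). Hence $E_{\mu\nu}=\chi g_{\mu\nu}$, where
\begin{equation}
\chi=\nabla^\mu(\psi\nabla_\mu\ln r)=\psi\,r^{-2k-1}f',\qquad\square\psi=a\chi .
\end{equation}
Taking the trace gives $\psi R=(a-d)\chi$, that is,
\begin{equation}
R=-2(d-a)(w-1)\,r_+^{2(w-1)}\,r^{-2(w+k)}<0 .
\end{equation}
Equation (\ref{FE}) now reduces to $F=2(a-1)\chi=\psi R/p$, with $p=(d-a)/[2(1-a)]$. This is satisfied by
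\begin{equation}
F(R)=-\frac{(-R)^p}{p},\qquad p=1+\frac{n}{2(n+2w)} . \label{F}
\end{equation}
Finally, $F_R=(-R)^{p-1}$ is positive, and it is proportional to $r^a$ because $2(w+k)(p-1)=-a$ by Eq.~(\ref{a2}). Thus Eq.~(\ref{exact}) is a solution with $S>0$. $\blacksquare$

\medskip
Solutions with power-law $F_R$ are known \cite{SZ,ZLL,ZY}, and we do not claim the local metric (\ref{exact}) as new. Its role is to show that the conditions above are sharp. With $u=r^{-k}$, its asymptotic form is the model (\ref{model}) with
\begin{equation}
\zeta=\frac{a+n}{k}\in(0,1),\qquad\theta=\frac{n(k+1)}{k},\qquad K=0 ,
\end{equation}
so the exception $K=0$ in Theorem 1 does occur.

In three dimensions, Eq.~(\ref{exact}) has the form of the ansatz of \cite{HRR}, with $r_0=1$ and $z=2w(1+2w)/(1+w)$. Every $z>3$ arises in this way, and the metric function is
\begin{equation}
B=r^{-\gamma_-}-r_+^{\,z-2-\gamma_-}\,r^{2-z}.
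\end{equation}

\section{Thermodynamics and thermal stability}

\subsection{Conserved quantities and first law of Lifshitz black holes}

In $F(R)$ gravity the Noether charge and the symplectic potential of \cite{IW} are linear and homogeneous in $\psi$ and $\nabla\psi$. By Theorem 1, $\psi$ vanishes identically on every family of asymptotically Lifshitz solutions with $\zeta\neq0,1$. The Wald entropy and the variations of all Iyer--Wald charges, including mass and angular momentum, therefore vanish. This extends the results of \cite{Cai,DS,Sentorun} from particular metrics to all solutions of all pure $F(R)$ theories.

One may try to replace Wald's formula by an entropy obtained from the first law. Along the static family, Ref.~\cite{HRR} finds in this way $S\propto r_+^{1+\gamma_--z/2}$, where the exponent is positive. We now show that no such definition extends to the neighboring solutions of the same theory.

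Fix $z>0$, $r_0$ and $\Lambda<0$. Let $(m,\tilde q)$ be the parameters of a nonextremal black hole with $\omega=0$ and outer horizon $r_+$. Switch on a smooth $\omega$ with compact support in $(r_+,\infty)$, and take $r_*=r_+$ in Eq.~(\ref{B}). The integral in that equation is nonnegative, so $B$ remains positive outside $r_+$. The result is an exact black hole. Near the horizon it coincides with the static solution with parameters $(m,\tilde q)$. At large $r$ it coincides with the static solution with parameters
\begin{equation}
m_\infty=m-\frac{\int x^{\gamma_-+1}W\,dx}{\gamma_+-\gamma_-},\qquad
\tilde q_\infty=\tilde q-\frac{\int x^{\gamma_++1}W\,dx}{\gamma_+-\gamma_-}. \label{out}
\end{equation}

\medskip
\noindent\textbf{Theorem 3.} \emph{Suppose that these black holes are assigned an entropy $S(m,\tilde q)$ that is a differentiable function of the near-horizon geometry. Suppose that their mass $M$ and any further charges $Q_i$ are determined by the geometry at arbitrarily large $r$. If
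\begin{equation}
\delta M=T\,\delta S+\sum_i\Phi_i\,\delta Q_i
\end{equation}
holds along every smooth family, with any potentials $\Phi_i$, then $S$ is locally constant.}

\smallskip
\noindent\emph{Proof.} Choose nonzero smooth functions $\omega_1,\omega_2$ supported in disjoint compact intervals of $(r_+,\infty)$. Put $\omega=\sqrt{s_1}\,\omega_1+\sqrt{s_2}\,\omega_2$ with $s_1,s_2>0$. Then $W=s_1W_1+s_2W_2$, and Eq.~(\ref{out}) is affine in $(s_1,s_2)$, with matrix proportional to $\int x^{\gamma_\pm+1}W_i\,dx$.

The ratio $\int x^{\gamma_++1}W_i\,dx\big/\int x^{\gamma_-+1}W_i\,dx$ is a weighted mean of the increasing function $x^{\gamma_+-\gamma_-}$ over the $i$th interval. The two ratios therefore differ, and the matrix is invertible.

Any small change of $(m,\tilde q)$ can thus be compensated by a change of $(s_1,s_2)$ that keeps $(m_\infty,\tilde q_\infty)$ fixed. Along such a family the metric at large $r$ does not change at all, so $\delta M=\delta Q_i=0$. Since $T>0$, we obtain $\delta S=0$ in every direction of the $(m,\tilde q)$ plane. $\blacksquare$

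\medskip
The argument does not use Wald's formula. It also applies in the extended phase space, since $\Lambda$ is fixed along these families. The entropy and heat capacity of \cite{HRR} thus depend on the restriction to one ansatz and are not properties of the theory.

\subsection{Smarr relation and thermal stability}

The black holes of Theorem 2 have a nontrivial first law. We say that a smooth family of them, in one theory, has \emph{fixed asymptotics} if $\delta\alpha$ and $\delta\ln B$, with their first two derivatives with respect to $\ln r$, tend to zero as $r\to\infty$. Variations are taken at fixed $r$ and $\Sigma$. The family (\ref{exact}), parametrized by $r_+$, is an example.

\medskip
\noindent\textbf{Theorem 4.} \emph{In any pure $F(R)$ theory, consider a family of black holes (\ref{static}) with $S\neq0$, $w\neq1$ and fixed asymptotics. Its Iyer--Wald mass satisfies $\delta M=T\delta S$ and, up to an additive constant,
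\begin{equation}
M=\frac{w-a}{w-1}\,TS . \label{Smarr}
\end{equation}
Wherever $\delta T\neq0$, its heat capacity is
\begin{equation}
C=T\frac{\delta S}{\delta T}=-\frac{w-a}{1-a}\,S . \label{C}
\end{equation}
In particular, $C<0$ whenever $S>0$.}

\smallskip
\noindent\emph{Proof.} The reduced Lagrangian is $L=e^\alpha r^nF(R)$, with
\begin{equation}
R=-B''-\left(3\alpha'+\frac{2n}{r}\right)B'-\left(2\alpha''+2\alpha'^2+\frac{2n\alpha'}{r}+\frac{n(n-1)}{r^2}\right)B .
\end{equation}
On a solution, integration by parts gives $\delta L=\Theta'$, where
\begin{eqnarray}
\Theta&=&e^\alpha r^n\left[-\psi\,\delta B'+\left(\psi'-2\alpha'\psi-\frac{n\psi}{r}\right)\delta B-2\psi B\,\delta\alpha'\right]+\mathcal N\,\delta\alpha,\\
\mathcal N&=&e^\alpha r^n\left[2B\psi'-(B'+2\alpha'B)\psi\right].
\end{eqnarray}
The variation $\delta\alpha=1$, $\delta B=0$ gives $L=\mathcal N'$. Along a family of solutions, $\delta\mathcal N-\Theta$ is therefore independent of $r$. This is the Iyer--Wald surface integral for $\partial_t$:
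\begin{equation}
\delta M=-\frac{\Sigma}{16\pi}(\delta\mathcal N-\Theta)
=-\frac{\Sigma}{16\pi}e^\alpha r^n\left[\left(\psi'+\frac{n\psi}{r}\right)\delta B+2B\,\delta\psi'-(B'+2\alpha'B)\,\delta\psi\right]. \label{dM}
\end{equation}
At the horizon $B=0$ and $\delta B=-B'\delta r_+$, so Eqs.~(\ref{TS}) and (\ref{dM}) give $\delta M=T\delta S$.

Outside the horizon, Eq.~(\ref{Q}) puts Eq.~(\ref{dM}) in the form
\begin{equation}
\delta M=-\frac{\Sigma}{16\pi}\frac{\mathcal Q}{\bar w-1}\left[(y+n)\frac{\delta B}{B}+2\,\delta y+2(y-\bar w)\frac{\delta\psi}{\psi}\right].
\end{equation}
Solve Eq.~(\ref{Q}) for $\psi$ and use the fixed asymptotics. As $r\to\infty$ one finds $\delta\psi/\psi\to\delta\mathcal Q/\mathcal Q$ and $\delta y\to0$, while $\delta B/B\to0$, $y\to a$ and $\bar w\to w$. Hence
\begin{equation}
\delta M=\frac{\Sigma}{8\pi}\,\frac{w-a}{w-1}\,\delta\mathcal Q=\frac{w-a}{w-1}\,\delta(TS),
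\end{equation}
which proves Eq.~(\ref{Smarr}). Equating this to $T\delta S$ gives $(1-a)T\delta S=-(w-a)S\,\delta T$, which is Eq.~(\ref{C}). The sign follows from $w>1$ and $a<0$. $\blacksquare$

\medskip
The ratio $C/S$ is a finite negative constant, so these families have neither a divergence of the heat capacity nor a stable branch of positive entropy.

As a check, take $d=3$, $w=2$ and $\Sigma=2\pi$. Then $a=-2/3$, $k=4/3$ and $F=-\frac{10}{11}(-R)^{11/10}$. Equation (\ref{exact}) gives
\begin{equation}
R=-\frac{22}{3}\,r_+^2\,r^{-20/3},\qquad T=\frac{r_+^{-1/3}}{2\pi},\qquad S=\frac\pi2\left(\frac{22}{3}\right)^{1/10}r_+^{8/15}.
\end{equation}
Direct integration of $T\,dS$ yields $M=\frac83TS$, and $C=-\frac85S$, in agreement with Eqs.~(\ref{Smarr}) and (\ref{C}).

\section{Conclusion}

We have classified the asymptotically Lifshitz vacuum solutions of pure $F(R)$ gravity with $\zeta\neq0,1$, in all dimensions $d\geq3$ and without symmetry assumptions. The conditions $R=R_0$ and $F(R_0)=F_R(R_0)=0$, which earlier constructions assumed, follow from $C^1$ closeness to the Lifshitz metric on a single region. The required closeness is the same for all theories. For the same dynamical exponents, hyperscaling violation is possible only when the model metric is scalar flat.

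All these Lifshitz black holes have zero Wald entropy. In three dimensions, the horizon and asymptotic parameters of the black holes of \cite{HRR} can be varied independently, so the first law admits only a constant horizon entropy. Static planar black holes with anisotropic asymptotics and nonzero entropy exist exactly for the exponents (\ref{arc}). Whatever the function $F$, a family of them with fixed asymptotics and positive entropy is thermally unstable.

We have not classified nonstatic solutions with $K=0$ or time-dependent solutions with $\zeta=0$, and we have not included matter fields.

\section{Appendix}

We prove Lemma 2. The Ricci tensor has the schematic form $\partial\Gamma+\Gamma\Gamma$. Moving one derivative outside each term that contains second derivatives of $g$ or $\psi$, we can write every component of $P_g\psi$ as
\begin{equation}
\partial_\mu\left(\mathcal A^{\mu\nu}\partial_\nu\psi+\mathcal B^\mu\psi\right)+\mathcal C^\mu\partial_\mu\psi+\mathcal D\,\psi ,
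\end{equation}
where the coefficients are smooth functions of $g$ and $\partial g$ only. Both $\partial_\mu$ and the inclusion map $L^2$ boundedly into $H^{-1}$. Hence $P_g:H^1\to H^{-1}$ is bounded and depends on $g\in C^1$ in a locally Lipschitz way. This is Eq.~(\ref{est2}).

For Eq.~(\ref{est1}) we use Ne\v{c}as' inequality \cite{Necas,AG}. On a bounded Lipschitz domain, for every integer $m$, there is a constant $C$ such that
\begin{equation}
\|h\|_m\leq C\Big(\|h\|_{m-1}+\sum_\mu\|\partial_\mu h\|_{m-1}\Big)\qquad\text{for all }h\in H^m. \label{Necas}
\end{equation}
Consider first the Minkowski metric $\eta$ on the unit ball, and put
\begin{equation}
X_{\mu\nu}=(P_\eta\psi)_{\mu\nu}=\partial_\mu\partial_\nu\psi-\frac1d\,\eta_{\mu\nu}\square\psi .
\end{equation}
Its divergence is $\partial^\mu X_{\mu\nu}=(1-1/d)\,\partial_\nu\square\psi$, so
\begin{equation}
\partial_\rho\partial_\mu\partial_\nu\psi=\partial_\rho X_{\mu\nu}+\frac{\eta_{\mu\nu}}{d-1}\,\partial^\beta X_{\beta\rho}.
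\end{equation}
Thus $\|\partial^3\psi\|_{-2}\leq C\|X\|_{-1}$. Apply Eq.~(\ref{Necas}) to $\partial\psi$ with $m=0$, and then to $\partial^2\psi$ with $m=-1$. With constants that change from step to step,
\begin{equation}
\|\psi\|_1\leq C\left(\|\psi\|_0+\|\partial^2\psi\|_{-1}\right)\leq C\left(\|\psi\|_0+\|\partial^3\psi\|_{-2}\right)\leq C\left(\|\psi\|_0+\|P_\eta\psi\|_{-1}\right). \label{flat}
\end{equation}

Now choose affine coordinates centered at the given point, in which $\hat g=\eta$ at that point, and let $U_0$ be the coordinate ball of radius $\rho$. After rescaling $U_0$ to the unit ball, the metric $\rho^{-2}\hat g$ tends to $\eta$ in $C^1$ as $\rho\to0$. The constant factor does not change $P_{\hat g}$. By the Lipschitz bound above, $\|(P_{\hat g}-P_\eta)\psi\|_{-1}$ is at most an arbitrarily small multiple of $\|\psi\|_1$ when $\rho$ is small. This term can be absorbed into the left side of Eq.~(\ref{flat}), which proves Eq.~(\ref{est1}). $\blacksquare$

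\begin{thebibliography}{99}

\bibitem{Buchdahl} H. A. Buchdahl, Mon. Not. Roy. Astron. Soc. \textbf{150}, 1 (1970).

\bibitem{DeFelice} A. De Felice and S. Tsujikawa, Living Rev. Rel. \textbf{13}, 3 (2010).

\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{48}, R3427 (1993).

\bibitem{IW} V. Iyer and R. M. Wald, Phys. Rev. D \textbf{50}, 846 (1994).

\bibitem{Kachru} S. Kachru, X. Liu and M. Mulligan, Phys. Rev. D \textbf{78}, 106005 (2008).

\bibitem{Charmousis} C. Charmousis, B. Gout\'eraux, B. S. Kim, E. Kiritsis and R. Meyer, JHEP \textbf{11}, 151 (2010).

\bibitem{Huijse} L. Huijse, S. Sachdev and B. Swingle, Phys. Rev. B \textbf{85}, 035121 (2012).

\bibitem{Cai} R. G. Cai, Y. Liu and Y. W. Sun, JHEP \textbf{10}, 080 (2009), arXiv:0909.2807.

\bibitem{AGGH} E. Ay\'on-Beato, A. Garbarz, G. Giribet and M. Hassa\"{\i}ne, \emph{Analytic Lifshitz black holes in higher dimensions}, arXiv:1001.2361.

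\bibitem{Calza} M. Calz\`a, M. Rinaldi and L. Sebastiani, Eur. Phys. J. C \textbf{78}, 178 (2018).

\bibitem{Casado} A. Casado-Turri\'on, \'A. de la Cruz-Dombriz and A. Dobado, \emph{Physical non-viability of a wide class of $f(R)$ models and their constant-curvature solutions}, arXiv:2303.02103.

\bibitem{Glavan} D. Glavan and D. M. J. Vokrouhlick\'y, \emph{On phase-space singular surfaces in $f(R)$ gravity}, arXiv:2606.11453.

\bibitem{HRR} S. H. Hendi, R. Ramezani-Arani and E. Rahimi, \emph{Three dimensional Lifshitz-like black hole in a special class of $F(R)$ gravity}, arXiv:2005.12745.

\bibitem{JRH} Kh. Jafarzade, E. Rezaei and S. H. Hendi, \emph{Rotating Lifshitz-like black holes in $F(R)$ gravity}, arXiv:2302.03500.

\bibitem{Sentorun} S. \c{S}entorun, \emph{Revisiting Lifshitz-type solutions in $R^2$-corrected gravity}, arXiv:2511.07069.

\bibitem{DS} D. O. Devecio\u{g}lu and \"O. Sar{\i}o\u{g}lu, \emph{On the thermodynamics of Lifshitz black holes}, arXiv:1103.1993.

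\bibitem{FM} A. E. Fischer and J. E. Marsden, Duke Math. J. \textbf{42}, 519 (1975).

\bibitem{Corvino} J. Corvino, Commun. Math. Phys. \textbf{214}, 137 (2000).

\bibitem{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, \emph{KIDs are non-generic}, arXiv:gr-qc/0403042.

\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. \textbf{69}, 1849 (1992).

\bibitem{BT} M. Ba\~nados and S. Theisen, Phys. Rev. D \textbf{72}, 064019 (2005).

\bibitem{Bertoldi} G. Bertoldi, B. Burrington and A. Peet, \emph{Thermodynamics of black branes in asymptotically Lifshitz spacetimes}, arXiv:0907.4755.

\bibitem{SZ} L. Sebastiani and S. Zerbini, Eur. Phys. J. C \textbf{71}, 1591 (2011).

\bibitem{ZLL} H. Zhang, D. J. Liu and X. Z. Li, Phys. Rev. D \textbf{90}, 124051 (2014).

\bibitem{ZY} C. Zhu and R. J. Yang, Entropy \textbf{22}, 1246 (2020), arXiv:2102.01475.

\bibitem{Necas} J. Ne\v{c}as, \emph{Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives}, in \emph{\'Equations aux d\'eriv\'ees partielles} (Presses de l'Universit\'e de Montr\'eal, 1966).

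\bibitem{AG} C. Amrouche and V. Girault, Czechoslovak Math. J. \textbf{44}, 109 (1994).

\end{thebibliography}

\end{document}
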